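\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pZ}{p^{\mathrm{ZD}}}
\newcommand{\pN}{p^{\mathrm{N}}}
\newcommand{\pA}{p^{\mathrm{A}}}
\newcommand{\bPhi}{\bar\Phi}

\title{Discovery of effect modification in overlapping subgroups:\\
a distribution-free Benjamini--Yekutieli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subgroups of interest in an observational study usually overlap, but finite-sample methods for discovering them require a partition chosen before the direction of the effects is seen. We remove this requirement. Our main result is a distribution-free counterpart of the Benjamini--Yekutieli theorem. For independent observations whose coordinates are bounded below and positively associated, the Benjamini--Hochberg procedure with explicit p-values controls the false discovery rate (FDR) at every sample size, with no logarithmic correction. For bounded data, the null need only constrain the average of the means, and no power is lost to first order relative to the normal approximation. In matched studies, this gives FDR control for arbitrarily overlapping subgroups and for trees chosen from the unmasked data. It allows hidden bias and multiple controls, and covers both sharp nulls and average effects. With classical exact randomization p-values, by contrast, the FDR can be arbitrarily close to one.
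\end{abstract}

\section{Introduction}

\subsection{Overlapping descriptions of who benefits from college}
For whom does college pay off? Natural candidates include rural graduates, graduates with high test scores, and graduates whose parents left school early. One person can be all three.

Gui, Small and Ren (2026) study this question in the Wisconsin Longitudinal Study. They grow a tree from outcome magnitudes, without using the signs of the treated-minus-control differences, and select among its 25 leaves with an FDR guarantee that allows for hidden bias. Some leaves are defined by six or seven conditions, while a simple claim about all rural graduates is not among the hypotheses. One would rather test every interpretable subgroup and let the full data decide which to report.

\subsection{Subgroup discovery with controlled error}

\paragraph{Partitions and masking.}
Hsu et al.\ (2013, 2015) showed that subgroups of matched pairs can be formed from absolute differences without invalidating later tests. Karmakar et al.\ (2018) control the FDR over such subgroups with the procedure of Benjamini and Hochberg (1995), abbreviated BH. Duan et al.\ (2024) and Gui et al.\ (2026) use interactive masking. These FDR guarantees rely on disjointness, which makes the tests independent.

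\paragraph{Average effects.}
Rejecting the sharp null in a subgroup shows only that someone in it is affected. For large subgroups, it is more informative to show that the average effect exceeds a threshold. The null then allows some matched sets to benefit and others to be harmed.

\subsection{Multiple testing under positive dependence}
Overlap makes one-sided statistics positively correlated. If they were exactly Gaussian, BH would be valid by the theorem of Benjamini and Yekutieli (2001). Three difficulties arise in finite samples.

\paragraph{Non-Gaussian data.}
That theorem requires positive regression dependence of the p-values. Sums over overlapping sets need not have this property, and Section~\ref{sec:compare} shows that BH can fail badly for them. The general remedy divides the level by about $\log K$ when there are $K$ hypotheses.

\paragraph{Composite null.}
Under hidden bias the null distribution is unknown. For an average effect, even the individual means are unknown.

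\paragraph{Random level.}
BH compares each p-value with a threshold computed from the same observations. Recent work gives efficient distribution-free tests of one mean at a fixed level (Vlassis and Thomas, 2026; Zhu and Duchi, 2026). We need validity at a random level. We obtain it by bounding the rejection indicator by a sum of terms, one for each observation, whose multipliers decrease with the level. Positive dependence is then needed only within each observation, where it is easy to check.

\subsection{Our contributions}
\begin{itemize}
\item[(1)] We prove that BH, applied to the p-values of Zhu and Duchi (2026), controls the FDR for independent, positively associated observations bounded below (Theorem~\ref{thm:main}). This covers arbitrary overlap under Rosenbaum's sensitivity model, and permits the reported tree to depend on the signs.
\item[(2)] We construct two p-values with the same guarantee when only the average of the means is constrained (Theorem~\ref{thm:avg}).
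\item[(3)] We show that, for bounded data, these guarantees cost nothing to first order when $\log K$ is small relative to the cube root of the effective subgroup size (Theorem~\ref{thm:power}).
\item[(4)] We show that no constant-factor correction makes BH valid for all exact signed-score p-values on overlapping subgroups (Proposition~\ref{prop:fail}).
\end{itemize}
To our knowledge, these are the first distribution-free, finite-sample FDR guarantees for dependent tests of means that match the Gaussian benchmark. The paper is theoretical and contains no simulations.

\section{Problem setup}
There are $I$ matched sets. Set $i$ has $n_i\ge2$ units, of which one, indexed by $T_i$, is treated. Unit $(i,j)$ has potential outcomes $y_{ij}(1),y_{ij}(0)$ and observed outcome $R_{ij}=y_{ij}(\ind\{T_i=j\})$. Covariates and potential outcomes are fixed. The $T_i$ are independent, and $\pi_{ij}=\PP(T_i=j)$ obeys the sensitivity model of Rosenbaum (1987):
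\begin{equation}\label{eq:sens}
\pi_{ij}\le\Gamma\pi_{ik}\qquad\text{for all }i,j,k.
\end{equation}
The candidate subgroups form a family $\cG$ of $K$ subsets of $[I]$, which may overlap in any way.

\paragraph{Inferential target.}
For $g\in\cG$ and a threshold $\Delta$, the sharp and average nulls are
\[
H_g:\ y_{ij}(1)=y_{ij}(0)\ \text{ for all }i\in g,\ j\in[n_i],
\qquad
\bar H_g:\ \sum_{i\in g}\sum_{j}\{y_{ij}(1)-y_{ij}(0)-\Delta\}\le0 .
\]
Let $\cH_0$ index the true nulls of the type being tested. We seek a report $\hat\cS\subseteq\cG$ with
$\mathrm{FDR}=\EE[\,|\hat\cS\cap\cH_0|/(|\hat\cS|\vee1)]\le\alpha$.

\paragraph{A general array.}
Both problems reduce to testing the columns of a random array $X=(X_{ig})\in[-1,\infty)^{I\times K}$ with independent rows and finite means. Our theorems concern any such array. Monotonicity is always coordinatewise.

\begin{definition}
A random vector $W$ is \emph{positively dependent on coordinate $g$} if $\mathrm{Cov}(W_g,h(W))\ge0$ for every bounded nondecreasing Borel function $h$. It is \emph{regression dependent on $g$} if its conditional law given $W_g=x$ is stochastically nondecreasing in $x$.
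\end{definition}

The second condition implies the first. So does association (Esary et al., 1967), which holds for nondecreasing functions of independent variables, such as differences from a shared control.

\section{Subgroup selection with sharp nulls}

\subsection{Construction of the p-values}
Let $\cM$ denote the masked data: the covariates and the unordered observed outcomes of each set. In this section, $\cG$ may be any function of $\cM$. For $i\in g$, use $\cM$ to choose a nondecreasing score function $q_{ig}$, and put
\begin{equation}\label{eq:sharp}
X_{ig}=\frac{q_{ig}(R_{iT_i})-m_{ig}}{C_g},
\qquad
m_{ig}=\max_{\pi_i\text{ obeying }\eqref{eq:sens}}\ \sum_j\pi_{ij}\,q_{ig}(R_{ij}).
\end{equation}
Here $C_g=\max_{i\in g,\,j}|q_{ig}(R_{ij})-m_{ig}|$, with $0/0=0$. Set $X_{ig}=0$ for $i\notin g$. Signed ranks and outcome-difference scores are special cases.

\begin{lemma}\label{lem:sharp}
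Given $\cM$, the rows in \eqref{eq:sharp} are independent and regression dependent on every coordinate. Under $H_g$, $\EE[X_{ig}\mid\cM]\le0$ for all $i$.
\end{lemma}

The proof is in Appendix~\ref{app:arrays}. For a vector $x$ with entries at least $-1$, write
\[
S=\sum_ix_i,\qquad V=\sum_ix_i^2,\qquad M=\max_ix_i,\qquad
A(x)=\int_0^1\prod_i(1+\theta x_i)\,d\theta .
\]
Let $x'$ be $x$ with one largest entry deleted. The generalized binomial p-value of Zhu and Duchi (2026) is
\[
\pZ(x)=\frac{B'}{A(x')+B'},\qquad B'=\int_0^{1/M}\prod_i(1-\theta x_i')\,d\theta,
\]
with $\pZ(x)=1$ if $M\le0$. It is nonincreasing in $x$, since raising the order statistics raises $A(x')$ and lowers $B'$. For pairs with sign scores, it equals Rosenbaum's exact bound for the sign test. We take $p_g=\pZ(X_{\cdot g})$.

\subsection{The selection procedure}\label{sec:proc}
Choose positive weights $w_g$ with $\sum_gw_g\le1$, and a collection $\fS$ of permitted reports that contains the empty set. Both may depend on $\cM$. Call $\cS\in\fS$ \emph{self-consistent at level $\alpha$} if
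\[
p_g\le\alpha w_g|\cS|\qquad\text{for all }g\in\cS .
\]
Let $\hat r$ be the largest size of a self-consistent report. The procedure returns any self-consistent $\hat\cS$ of size $\hat r$, and may use all the data to choose among them.

With $w_g=1/K$ and no restriction on reports, this is BH. To avoid redundant findings, one can instead let $\fS$ contain only families of disjoint subgroups, or only sets of leaves of a single tree. The tree is then selected together with the discoveries. This form of constrained selection is known; see Blanchard and Roquain (2008), Ramdas et al.\ (2019) and Katsevich et al.\ (2023).

\subsection{Finite-sample FDR control}
As those papers show, it suffices that each null p-value satisfy
\begin{equation}\label{eq:key}
\EE\left[\frac{\ind\{p_g\le\tau(X)\}}{\tau(X)}\right]\le1
\quad\text{for every positive nondecreasing Borel function }\tau .
\end{equation}
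For constant $\tau$, this is ordinary validity. The proof of Zhu and Duchi (2026) bounds $\ind\{p_g\le\tau\}/\tau-1$ by $\sum_iX_{ig}\lambda_i$, where $\lambda_i\ge0$ does not involve $X_{ig}$. These multipliers decrease with $\tau$. When $\tau$ increases with the data, $\lambda_i$ is therefore a decreasing function of row $i$, and each term still has nonpositive mean.

\begin{theorem}\label{thm:main}
Suppose that, for each $g\in\cH_0$ and each $i$, row $i$ is positively dependent on $g$ and $\EE X_{ig}\le0$. Let $p_g=\pZ(X_{\cdot g})$ for all $g$. Then \eqref{eq:key} holds for every $g\in\cH_0$, and the procedure of Section~\ref{sec:proc} satisfies
\[
\mathrm{FDR}\le\alpha\sum_{g\in\cH_0}w_g\le\alpha .
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. By Lemma~\ref{lem:sharp}, the theorem applies conditionally on $\cM$ to the hypotheses $H_g$, for every $\Gamma$, every number of controls and every pattern of overlap.

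\subsection{Comparison with existing methods}\label{sec:compare}

\paragraph{Classical p-values.}
One might instead apply BH to exact randomization p-values, as Karmakar et al.\ (2018) do for a partition. With overlap this fails, even in a randomized experiment.

\begin{proposition}\label{prop:fail}
Consider randomized pairs with no treatment effect, and apply BH to exact one-sided sign-flip p-values.
\begin{enumerate}
\item[\textup{(1)}] For $\alpha=2^{-k-1}$, $k\ge0$, there are two subgroups for which Fisher's test based on the sum of differences gives $\mathrm{FDR}=9\alpha/8$.
\item[\textup{(2)}] For every $\alpha\in(0,1)$, the supremum of the FDR over families of subgroups with subgroup-specific nonnegative scores is $1$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:fail}. In the same examples, Theorem~\ref{thm:main} gives $\mathrm{FDR}\le\alpha$ for $\pZ$.

\paragraph{Masked partitions.}
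Take $\Gamma=2$, pairs whose differences are $\pm1$, and $d$ independent fair binary covariates. Suppose a difference is positive with probability $3/4$ when one particular covariate equals $1$, and with probability $1/2$ otherwise. The masked data carry no information about which covariate this is. Splitting on a wrong one gives probability $5/8<\Gamma/(1+\Gamma)$, which hidden bias can explain.

Our procedure can test all $2d$ half-samples. The correct one has entries with mean $1/8$, so Lemma~\ref{lem:env} below shows that it is selected with probability tending to one when $\log d=o(I)$.

We do not claim uniform superiority. With many very small subgroups, p-values are coarse, and the method of Gui et al.\ (2026) can be more powerful.

\section{Subgroup selection with average effects}

\subsection{Statistics for heterogeneous effects}
Some restriction on the tails is necessary for testing a mean (Bahadur and Savage, 1956). Here the outcomes lie in $[0,1]$, and $\cG$, $w$ and $\fS$ depend only on covariates.

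Let $Y_i$ be the treated outcome minus the mean control outcome, minus $\Delta$. Under \eqref{eq:sens}, $\pi_{ij}$ lies between $l_i=1/\{1+(n_i-1)\Gamma\}$ and $u_i=\Gamma/(n_i-1+\Gamma)$. Following the worst-case weighting idea of Fogarty (2020, 2023), put
\begin{equation}\label{eq:avg}
X_{ig}=\frac{\ind\{i\in g\}}{C_g}\left(\frac{Y_i^+}{u_i}-\frac{Y_i^-}{l_i}\right),
\qquad C_g=\max_{i\in g}\frac{1+|\Delta|}{l_i}.
\end{equation}

\begin{lemma}\label{lem:avg}
The rows in \eqref{eq:avg} are independent, lie in $[-1,1]^K$, and are regression dependent on every coordinate. Under $\bar H_g$, $\sum_i\EE X_{ig}\le0$.
\end{lemma}

The proof is in Appendix~\ref{app:arrays}. Individual means can now be positive, so Theorem~\ref{thm:main} does not apply. We give two replacements for $\pZ$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bPhi=1-\Phi$.

The first is a corrected normal test for $x\in[-1,1]^I$. Fix $\epsilon\in(0,1/2]$. For $q\in(0,1/2]$, let $t_q=\bPhi^{-1}((1-\epsilon)q)$ and $k_q=2\log\{1/(\epsilon q)\}$. Define
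\begin{equation}\label{eq:pN}
\pN(x)=\min\Big\{q\in(0,\tfrac12]:\ S\ge t_q\sqrt{V+4+k_q}+t_q^2+4\Big\},
\end{equation}
with $\pN(x)=\infty$, meaning no rejection, if the set is empty.

The second needs no upper bound and no tuning parameter. Let $\tilde x$ be $x$ with one largest entry replaced by $-1$, and define
\[
\pA(x)=\frac1{1+S(\tilde x)^+A(\tilde x)} .
\]

\begin{theorem}\label{thm:avg}
Suppose $\sum_i\EE X_{ig}\le0$ for every $g\in\cH_0$. The conclusions of Theorem~\ref{thm:main} hold in each of the following cases.
\begin{enumerate}
\item[\textup{(1)}] The entries lie in $[-1,1]$, each row is positively dependent on each $g\in\cH_0$, and $p_g=\pN(X_{\cdot g})$.
\item[\textup{(2)}] The entries have finite variance, each row is regression dependent on each $g\in\cH_0$, and $p_g=\pA(X_{\cdot g})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:avg}. By Lemma~\ref{lem:avg}, either choice controls the FDR for the hypotheses $\bar H_g$.

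\subsection{The price of finite-sample validity}
The usual large-sample analysis uses $\bPhi(z_g)$, where $z_g=S_g/\sqrt{V_g}$ is computed from column $g$. For \eqref{eq:sharp}, this is a studentized version of Rosenbaum's deviate. Definition \eqref{eq:pN} relates $\pN$ to this benchmark directly. The next lemma does the same for the other two p-values.

\begin{lemma}\label{lem:env}
Let $x\in[-1,\infty)^I$ and $t>0$.
\begin{enumerate}
\item[\textup{(1)}] If $S\ge t\sqrt{V+1}+t^2/2+M+1$, then $\pZ(x)\le\bPhi(t)$.
\item[\textup{(2)}] If $S\ge t\sqrt{V+2}+t^2/2+M+2$, then $\pA(x)\le(1+t^{-2})\bPhi(t)$.
\end{enumerate}
\end{lemma}

Thus $\pA$ needs a smaller additive correction than $\pN$, at the cost of the factor $1+t^{-2}$. For $\pZ$ and $\pN$ there is no first-order loss.

\begin{theorem}\label{thm:power}
Let $\alpha\in(0,1/2)$, $K\ge2$ and $w_g=1/K$. Consider any realized array with entries in $[-1,1]$, and put $v=\min_gV_g$. Use either $\pZ$, with $\epsilon=0$, or $\pN$, with $\log(1/\epsilon)\le\sqrt v$. There is a constant $C_\alpha$ such that, whenever
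\[
\gamma:=\epsilon+C_\alpha\frac{(\log K)^{3/2}}{\sqrt v}\le\frac12,
\]
every report that is self-consistent for $(\bPhi(z_g))_g$ at level $(1-\gamma)\alpha$ is self-consistent for $(p_g)_g$ at level $\alpha$. In particular, our BH procedure makes every discovery that normal-approximation BH makes at level $(1-\gamma)\alpha$.
\end{theorem}

The proofs are in Appendices~\ref{app:env} and~\ref{app:power}. For nondegenerate bounded scores, $v$ is proportional to the smallest subgroup size $n$. One can then take $\epsilon=1/n$ in $\pN$, and $\gamma\to0$ whenever $\log K=o(n^{1/3})$.

\section*{References}
{\small
Bahadur, R. and Savage, L. (1956). \emph{Ann. Math. Statist.} 27, 1115--1122.\\
Benjamini, Y. and Hochberg, Y. (1995). \emph{J. R. Stat. Soc. B} 57, 289--300.\\
Benjamini, Y. and Yekutieli, D. (2001). \emph{Ann. Statist.} 29, 1165--1188.\\
Blanchard, G. and Roquain, E. (2008). \emph{Electron. J. Stat.} 2, 963--992.\\
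Bogomolov, M. and Nandi, S. (2025). arXiv:2509.15444.\\
Dobriban, E. (2026). arXiv:2607.12208.\\
Duan, B., Wasserman, L. and Ramdas, A. (2024). \emph{J. Causal Inference} 12; arXiv:2102.10778.\\
Efron, B. (1965). \emph{Ann. Math. Statist.} 36, 272--279.\\
Esary, J., Proschan, F. and Walkup, D. (1967). \emph{Ann. Math. Statist.} 38, 1466--1474.\\
Fan, X., Grama, I. and Liu, Q. (2015). \emph{Electron. J. Probab.} 20, no.\ 1.\\
Fithian, W. and Lei, L. (2022). \emph{Ann. Statist.} 50, 3091--3118.\\
Fogarty, C. (2020). \emph{J. Amer. Statist. Assoc.} 115, 1518--1530.\\
Fogarty, C. (2023). \emph{Biometrics} 79, 2196--2207.\\
Gui, Y., Small, D. and Ren, Z. (2026). Adaptive discovery of effect modification in matched observational studies. arXiv:2605.09741.\\
Hsu, J., Small, D. and Rosenbaum, P. (2013). \emph{J. Amer. Statist. Assoc.} 108, 135--148.\\
Hsu, J., Zubizarreta, J., Small, D. and Rosenbaum, P. (2015). \emph{Biometrika} 102, 767--782.\\
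Karmakar, B., Heller, R. and Small, D. (2018). \emph{Electron. J. Stat.} 12, 3232--3253.\\
Katsevich, E., Sabatti, C. and Bogomolov, M. (2023). \emph{J. Amer. Statist. Assoc.} 118, 165--176.\\
Lee, K., Small, D. and Rosenbaum, P. (2018). \emph{Biometrics} 74, 1161--1170.\\
Lei, L. (2026). arXiv:2607.14812.\\
Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026a). arXiv:2603.10329.\\
Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026b). arXiv:2607.18661.\\
Orabona, F. (2026). Leave-one-out testing by betting. arXiv:2612.40567.\\
Ramdas, A., Barber, R., Wainwright, M. and Jordan, M. (2019). \emph{Ann. Statist.} 47, 2790--2821.\\
Rosenbaum, P. (1987). \emph{Biometrika} 74, 13--26.\\
Su, W. (2018). The FDR-linking theorem. arXiv:1812.08965.\\
Vlassis, N. and Thomas, P. (2026). arXiv:2607.08415.\\
Wallace, D. (1959). \emph{Ann. Math. Statist.} 30, 1121--1130.\\
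Wang, R. and Ramdas, A. (2022). \emph{J. R. Stat. Soc. B} 84, 822--852.\\
Zhu, Y. and Duchi, J. (2026). Finite-sample nonparametric mean tests: leave-one-out duality and asymptotic optimality. arXiv:2609.05360.
}

\appendix

\section{Additional related work}

\paragraph{Overlapping hypotheses.}
Lee et al.\ (2018) test overlapping subgroups under hidden bias, with familywise error control based on a normal approximation. Ramdas et al.\ (2019) prove inequalities like \eqref{eq:key} for Simes combinations over overlapping groups. Bogomolov and Nandi (2025) treat log-concave sum combinations of independent uniform p-values, a setting covered by the monotonicity theorem of Efron (1965). Our summands may be discrete, and their laws are unknown.

Conditional calibration (Fithian and Lei, 2022) requires a tractable conditional null law. The e-BH procedure (Wang and Ramdas, 2022) allows any dependence. However, a product betting e-value reaches only about $e^{z^2/2}$, whereas $1/\bPhi(z)\sim\sqrt{2\pi}\,z\,e^{z^2/2}$. Some dependence assumption is needed for BH even with Gaussian data (Dobriban, 2026; Lei, 2026).

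\paragraph{Distribution-free tests of one mean.}
Vlassis and Thomas (2026) proved that Gaffke's test is valid, and Ming et al.\ (2026b) established its efficiency. Ming et al.\ (2026a) show that the maximized betting product gives a valid test under an average-mean null.

The closest work to ours is Zhu and Duchi (2026), developed further by Orabona (2026). The statistic $\pZ$, the multipliers $\lambda_i$ and inequality \eqref{eq:cert} below are due to Zhu and Duchi. We include a short proof of that inequality for completeness. Its use at random levels is our contribution, as are the constructions in Theorem~\ref{thm:avg}. The proof of Theorem~\ref{thm:avg}(2) follows the pattern of Stein's method.

\section{Technical proofs}

\subsection{Proofs of Lemmas~\ref{lem:sharp} and~\ref{lem:avg}}\label{app:arrays}
Suppose all entries of a row are nondecreasing functions of one scalar. The level sets of any entry are ordered intervals, so the scalar, and hence the row, is stochastically nondecreasing in that entry. This gives regression dependence in \eqref{eq:sharp}, given $\cM$, and in \eqref{eq:avg}.

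The masked data of set $i$ are a function of $T_i$, so conditioning on $\cM$ preserves independence. Under $H_g$, the outcomes in each set $i\in g$ do not depend on $T_i$. Thus $T_i$ keeps its law given $\cM$, and its expected score is at most $m_{ig}$. This proves Lemma~\ref{lem:sharp}.

For Lemma~\ref{lem:avg}, the range follows from $|Y_i|\le1+|\Delta|$. Let $Y_{ij}$ be the value of $Y_i$ when $T_i=j$. Then
\[
\sum_j\pi_{ij}\left(\frac{Y_{ij}^+}{u_i}-\frac{Y_{ij}^-}{l_i}\right)
\le\sum_jY_{ij}=\sum_j\{y_{ij}(1)-y_{ij}(0)-\Delta\}.
\]
Sum over $i\in g$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Step 1: the pointwise inequality.}
For $x\in[-1,\infty)^I$ and $c\ge0$, define
\[
A_i=A(x_{-i}),\qquad
B_i=\int_0^\infty\prod_{j\ne i}(1-\theta x_j)^+\,d\theta,\qquad
\lambda_i(x_{-i},c)=\min\{A_i,cB_i\},
\]
with $0\cdot\infty=0$. We claim that
\begin{equation}\label{eq:cert}
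\sum_ix_i\lambda_i(x_{-i},c)\ \ge\ (1+c)\,\ind\Big\{\pZ(x)\le\frac1{1+c}\Big\}-1 .
\end{equation}
Both sides vanish for $c=0$, so let $c>0$. Integrating the derivative of $\prod_i(1+\theta x_i)$ over $[0,1]$ gives
\begin{equation}\label{eq:A}
\sum_ix_iA_i=\prod_i(1+x_i)-1\ge-1 .
\end{equation}
If $M\le0$, then $\pZ=1$, and \eqref{eq:cert} follows from \eqref{eq:A} and $\lambda_i\le A_i$.

Let $M>0$. Put $B_i^\circ=\int_0^{1/M}\prod_{j\ne i}(1-\theta x_j)\,d\theta$ and $r_i=A_i/B_i^\circ$. Integrating the same derivative over $[-1/M,0]$ gives $\sum_ix_iB_i^\circ=1$. Also $B_i\ge B_i^\circ$, with equality when $x_i<M$. The left side of \eqref{eq:cert} is therefore at least
\[
f(c)=\sum_ix_iB_i^\circ\min\{r_i,c\}.
\]
If $x_i\ge x_j$, then $A_i\le A_j$ and $B_i^\circ\ge B_j^\circ$, so $r_i\le r_j$. Hence $\pZ=1/(1+\min_ir_i)$. When the indicator in \eqref{eq:cert} equals one, every $r_i\ge c$, and so $f(c)=c$.

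It remains to show that $f(c)\ge-1$ always. Let $r=\max\{r_i:x_i>0\}$, so that $r_i\ge r$ whenever $x_i\le0$. For $c\ge r$, we have $f(c)\ge\sum_ix_iA_i\ge-1$. For $c<r$, we have $\min\{r_i,c\}\ge(c/r)\min\{r_i,r\}$, with equality when $x_i\le0$. Thus $f(c)\ge(c/r)f(r)\ge-1$.

\paragraph{Step 2: a random level.}
Fix $g\in\cH_0$. Since $\pZ\le1$, replacing $\tau$ by $\tau\wedge1$ can only increase the left side of \eqref{eq:key}. So assume $\tau\le1$, and apply \eqref{eq:cert} with $x=X_{\cdot g}$ and $c=1/\tau(X)-1$:
\[
\frac{\ind\{p_g\le\tau(X)\}}{\tau(X)}-1\le\sum_iX_{ig}\lambda_i .
\]
Each term is integrable, because $0\le\lambda_i\le A_i$ and the rows are independent.

Condition on all rows except row $i$. Then $A_i$ and $B_i$ are fixed and $c$ is nonincreasing in row $i$. Hence $\lambda_i$ is a bounded nonincreasing function of that row. Conditionally,
\[
\EE[X_{ig}\lambda_i]=\mathrm{Cov}(X_{ig},\lambda_i)+\EE[X_{ig}]\,\EE[\lambda_i]\le0 .
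\]
Averaging and summing over $i$ proves \eqref{eq:key}.

\paragraph{Step 3: the FDR.}
Raising $X$ lowers every p-value and preserves self-consistency. Thus $\tau_g=\alpha w_g(\hat r\vee1)$ is nondecreasing in $X$, and
\[
\frac{|\hat\cS\cap\cH_0|}{|\hat\cS|\vee1}\le\sum_{g\in\cH_0}\alpha w_g\frac{\ind\{p_g\le\tau_g\}}{\tau_g}.
\]
Take expectations and use \eqref{eq:key}. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}\label{app:fail}
All nulls are true, so the FDR is the probability of any rejection. With $n$ pairs, the p-value is $2^{-n}$ times the number of subsets whose total score is at most that of the negative pairs.

\paragraph{Proof of (1).}
The subgroups share $k$ pairs of magnitude $5$ and one pair of magnitude $2$. Each also has two private pairs, of magnitudes $3$ and $4$. The four smallest p-values are $\alpha/4$, $\alpha/2$, $3\alpha/4$ and $\alpha$. They occur when the negative magnitudes are $\varnothing$, $\{2\}$, $\{3\}$ and $\{4\}$, respectively.

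Any rejection requires all $k$ large pairs to be positive, which has probability $2\alpha$. Given this, BH rejects in two disjoint cases. In the first, some subgroup has both private pairs positive; this has probability $7/16$. In the second, the pair of magnitude $2$ is positive and each subgroup has exactly one negative private pair; this has probability $1/8$. The FDR is $2\alpha\cdot9/16$.

\paragraph{Proof of (2).}
Fix a large $L$. A block consists of $n=L2^{L-1}$ pairs, divided into $L$ classes of size $2^{L-1}$. Divide class $\ell$ into $2^{L-\ell}$ cells of size $2^{\ell-1}$, numbered from zero.

The block carries $2^{L-1}$ tests. Test $h$ lists cell $h\bmod2^{L-\ell}$ of class $\ell$ for $\ell=1,\dots,L$, followed by the remaining pairs. It gives score $n+j$ to the pair in position $j$. A private pair with score zero can be added to make the subgroups distinct.

Suppose the block has exactly one negative pair, lying in class $\ell$. Then $r=2^{\ell-1}$ tests place it in a position $j\le2r-1$. Any two positive scores sum to more than any one, so each of these tests has p-value $(j+1)2^{-n}\le2r2^{-n}$.

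Take $N=\lfloor\alpha2^{n-L}\rfloor$ independent blocks. Then $K\le\alpha2^{n-1}$, so $2r2^{-n}\le\alpha r/K$ and BH rejects. Hence
\[
\mathrm{FDR}\ge1-(1-n2^{-n})^N\ge1-\exp\{-(1+o(1))\alpha L/2\}\longrightarrow1 . \qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:env}}\label{app:env}
Take $y=x'$ in part (1) and $y=\tilde x$ in part (2). Put $s=S(y)$, $a=V(y)+1$ and $b=s+a-1$. In both parts the hypothesis gives $M>0$, $s\ge t\sqrt a$ and
\begin{equation}\label{eq:b}
b\ge a+t\sqrt a+t^2/2 .
\end{equation}

\paragraph{Step 1: comparison with a gamma law.}
We have $\log(1+\theta y_i)=\theta y_i-y_i^2\int_0^\theta u/(1+uy_i)\,du$. Since $y_i\ge-1$, this is at least $\theta y_i+y_i^2\{\theta+\log(1-\theta)\}$ for $0\le\theta<1$, as in Fan et al.\ (2015). The reverse inequality holds for $\theta<0$ with $1+\theta y_i>0$.

Thus $\prod_i(1+\theta y_i)$ is at least $e^{\theta b}(1-\theta)^{a-1}$ on $[0,1)$, and at most that quantity on $(-1/M,0]$. Let $G\sim\mathrm{Gamma}(a,1)$ and $Z=e^bb^{-a}\int_0^\infty u^{a-1}e^{-u}du$. Substituting $u=b(1-\theta)$ gives
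\begin{equation}\label{eq:gamma}
A(y)\ge Z\,\PP(G\le b),\qquad\text{and in part (1),}\quad B'\le Z\,\PP(G>b).
\end{equation}

\paragraph{Step 2: comparison with the normal law.}
This signed-root bound is classical (Wallace, 1959). Let $\omega(u)=\mathrm{sgn}(u-a)\sqrt{2\{u-a-a\log(u/a)\}}$. The density of $\omega(G)$ at $\omega(u)$ is proportional to $\phi(\omega(u))\,\omega(u)/(u-a)$, and
\[
\frac{\omega(u)^2}{(u-a)^2}=2\int_0^1\frac{\xi\,d\xi}{a+\xi(u-a)}
\]
decreases in $u$. Hence $\omega(G)$ is stochastically smaller than a standard normal variable.

With $r=t/\sqrt a$, the inequality $\log(1+r+r^2/2)\le r$ and \eqref{eq:b} give $\omega(b)\ge t$. Thus $\PP(G>b)\le\bPhi(t)$, and \eqref{eq:gamma} proves (1).

For (2), Stirling's lower bound gives $Z\ge\sqrt{2\pi/a}\,e^{\omega(b)^2/2}$. Therefore $sA(y)\ge t\Phi(t)/\phi(t)$, and
\[
\pA(x)\le\frac{\phi(t)}{\phi(t)+t\Phi(t)}\le\frac{\phi(t)}t\le(1+t^{-2})\bPhi(t).
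\]
The last two steps use $t\phi(t)/(1+t^2)\le\bPhi(t)\le\phi(t)/t$. \qed

\subsection{Proof of Theorem~\ref{thm:avg}}\label{app:avg}
By Step 3 of Appendix~\ref{app:main}, it suffices to show that the p-values are nonincreasing and satisfy \eqref{eq:key}. Fix $g\in\cH_0$, and write $X_i=X_{ig}$ and $\mu_i=\EE X_i$.

\paragraph{Proof of (1).}
The bound $\bPhi(t)\le e^{-t^2/2}/2$ gives $t_q^2\le k_q$. The derivative of $S-t_q\sqrt{V+4+k_q}$ in any $x_i\in[-1,1]$ is therefore nonnegative. So $\pN$ is nonincreasing.

Put $U_i=(X_i-\mu_i)/2\in[-1,1]$ and
\[
E=\exp\Big\{\tfrac12\sum_i\big[(X_i-\mu_i)^2-X_i^2\big]\Big\}
=\prod_i\exp\{-\mu_i(X_i-\mu_i)-\mu_i^2/2\}.
\]
Hoeffding's lemma gives $\EE E\le1$.

Suppose $q=p_g$ is finite and $E<1/(\epsilon q)$. Then $4V(U)<V+k_q$. Also $2S(U)\ge S$, because $\sum_i\mu_i\le0$. By \eqref{eq:pN},
\[
S(U)\ge t_q\sqrt{V(U)+1}+t_q^2/2+2,
\]
so Lemma~\ref{lem:env}(1) gives $\pZ(U)\le(1-\epsilon)q$. If instead $E\ge1/(\epsilon q)$ and $q\le\tau$, then $1/\tau\le\epsilon E$. In all cases,
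\[
\frac{\ind\{p_g\le\tau\}}\tau\le\epsilon E+(1-\epsilon)\frac{\ind\{\pZ(U)\le(1-\epsilon)\tau\}}{(1-\epsilon)\tau}.
\]
Replacing column $g$ by $U$ preserves positive dependence and the monotonicity of $\tau$, and each $U_i$ has mean zero. By Theorem~\ref{thm:main}, the right side has expectation at most one.

\paragraph{Proof of (2).}
Let $x^{i\to y}$ denote $x$ with entry $i$ set to $y$. The function $J=S^+A$ is symmetric and nondecreasing, so
\[
J_*(x):=J(\tilde x)=\min_iJ(x^{i\to-1}).
\]
Thus $\pA=1/(1+J_*)$ is nonincreasing. As before, assume $\tau\le1$ and put $c=1/\tau-1$. Then $\pA\le\tau$ exactly when $J_*\ge c$.

For $c>0$, let $\rho(x,c)=\min\{1,c/J(x)\}$, with $c/0=\infty$. Set $\rho(x,0)=0$. Define
\[
F(x,c)=\rho(x,c)A(x),\qquad D_i(x,c)=\rho(x,c)\,\partial_iA(x)\,\ind\{J_*(x)<c\}.
\]
Both are nonnegative, and $F$ is nondecreasing in $c$.

\emph{Step 1: slopes.} For every $y\ge-1$ with $y\ne x_i$, we claim that
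\begin{equation}\label{eq:slope}
\frac{F(x^{i\to y},c)-F(x,c)}{y-x_i}\le D_i(x,c).
\end{equation}
Since $\rho$ is nonincreasing in $x_i$ and $A$ is nonnegative and affine in $x_i$, the left side is always at most $\rho(x,c)\partial_iA(x)$. This settles the case $J_*(x)<c$. If $J_*(x)\ge c>0$, then $J(x^{i\to y})\ge c$ for all $y\ge-1$. So $F=c/S$ along this half-line, and the slope is negative. If $c=0$, then $F=0$.

\emph{Step 2: a pointwise inequality.} We have
\begin{equation}\label{eq:stein}
SF-\sum_ix_i^2D_i\ \ge\ (1+c)\ind\{J_*\ge c\}-1 .
\end{equation}
If $J_*\ge c$, the left side equals $c$. Otherwise, since $A-x_i\partial_iA=A_i$, it equals $\rho\sum_ix_iA_i$. This is at least $-1$ by \eqref{eq:A}.

\emph{Step 3: a covariance bound.} Evaluate $F$ and $D_i$ at column $g$ and the random $c$. All terms below are integrable, by independence and finite variance. We claim that
\begin{equation}\label{eq:cov}
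\EE[(X_i-\mu_i)F]\le\EE[X_i^2D_i].
\end{equation}
Condition on the other rows. By regression dependence, the conditional $u$-quantile $c(y,u)$ of $c$ given $X_i=y$ is nonincreasing in $y$. We may therefore write $c=c(X_i,\xi)$ with $\xi$ uniform and independent of $X_i$, and condition on $\xi$ as well.

Suppress the fixed arguments, and write $H(y)=F(y,c(y))$ and $D(y)=D_i(y,c(y))$. For $y>y'$ we have $c(y)\le c(y')$. Monotonicity of $F$ in $c$ and \eqref{eq:slope} give
\begin{align*}
H(y)-H(y')&\le F(y,c(y))-F(y',c(y))\le(y-y')D(y),\\
H(y)-H(y')&\le F(y,c(y'))-F(y',c(y'))\le(y-y')D(y').
\end{align*}
Let $X_i'$ be an independent copy of $X_i$, and let $\chi_s=\ind\{D(X_i)>s\}$. Then
\begin{align*}
\mathrm{Cov}(X_i,H(X_i))
&\le\tfrac12\EE\big[(X_i-X_i')^2\min\{D(X_i),D(X_i')\}\big]\\
&=\int_0^\infty\big\{\EE[\chi_s]\,\EE[X_i^2\chi_s]-(\EE[X_i\chi_s])^2\big\}\,ds
\ \le\ \EE[X_i^2D(X_i)].
\end{align*}
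Removing the conditioning proves \eqref{eq:cov}.

Finally, $F\ge0$ and $\sum_i\mu_i\le0$, so summing \eqref{eq:cov} gives $\EE[SF]\le\sum_i\EE[X_i^2D_i]$. Taking expectations in \eqref{eq:stein} proves \eqref{eq:key}. \qed

\subsection{Proof of Theorem~\ref{thm:power}}\label{app:power}
Below, $C_1$ and $C_2$ depend only on $\alpha$. Take $C_\alpha\ge1$, so that $v\ge(\log K)^3$. For a report of size $r\ge1$, put
\[
q=\alpha r/K,\qquad t=\bPhi^{-1}((1-\epsilon)q),\qquad u=\bPhi^{-1}((1-\gamma)q).
\]
Then $0<t<u$ and $1+u\le C_1\sqrt{\log K}$. Since $\phi(s)/\bPhi(s)\le1+s$ for $s\ge0$,
\[
(1+u)(u-t)\ge\log\frac{1-\epsilon}{1-\gamma}\ge\gamma-\epsilon .
\]
If $\bPhi(z_g)\le(1-\gamma)q$, it follows that
\[
S_g-t\sqrt{V_g}\ge(u-t)\sqrt v\ge(C_\alpha/C_1)\log K .
\]
For $\pZ\le q$, Lemma~\ref{lem:env}(1) needs a margin of at most $t+t^2/2+2$. For $\pN\le q$, definition \eqref{eq:pN} needs at most $t(4+k_q)/(2\sqrt v)+t^2+4$, where $k_q\le2\sqrt v+2\log(K/\alpha)$. Both are at most $C_2\log K$. Choosing $C_\alpha\ge C_1C_2$ gives $p_g\le q$. \qed

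\section{Extensions and variants}

\paragraph{Searching over trees.}
Suppose $\cG$ consists of the nodes reachable from a root by permitted binary splits, and reports are sets of leaves of one tree. For each $r$, compute recursively
\[
N_r(g)=\max\Big\{\ind\{p_g\le\alpha w_gr\},\ \max_{\text{splits }(g',g'')\text{ of }g}\big[N_r(g')+N_r(g'')\big]\Big\}.
\]
Then $\hat r=\max\{r\ge0:N_r(\text{root})\ge r\}$, so the search takes time polynomial in $K$.

\paragraph{Smaller reports.}
Fix $\kappa\in(0,1]$. Any self-consistent report of size at least $\kappa\hat r$, however chosen, has FDR at most $\alpha\{1+\log(1/\kappa)\}$. The argument resembles that of Su (2018). The contribution of a null $g$ to the false discovery proportion is at most $\alpha w_g$ times
\[
\frac{\ind\{p_g\le\tau_g\}}{p_g\vee\kappa\tau_g}
=\frac{\ind\{p_g\le\tau_g\}}{\tau_g}+\int_\kappa^1\frac{\ind\{p_g\le s\tau_g\}}{s\tau_g}\,\frac{ds}s,
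\]
and \eqref{eq:key} applies to each $s\tau_g$.

\paragraph{Familywise error.}
Applying Theorem~\ref{thm:main} or~\ref{thm:avg} to BH on the true nulls alone gives Simes' inequality for their p-values. The Hochberg and Hommel procedures therefore control the familywise error rate over overlapping subgroups.

\paragraph{Two-sided effects.}
Run the procedure at level $\alpha/2$ in each direction and pool the directional claims. The pooled false discovery proportion is at most the sum of the two separate ones, so the FDR is at most $\alpha$.

\end{document}
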